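\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}
\title{Classification, Uniqueness and Stability of Steady Vortex Patches for the Vortex-Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady solutions of the vortex-wave system in a bounded simply connected domain, formed by a point vortex of strength $\kappa>0$ and a patch of vorticity $\mu$ and unit circulation. For all parameters, the energy maximizers have analytic boundary. As $\mu\to+\infty$ the whole patch shrinks to the point vortex, at a sharp rate and with constants independent of the domain. This answers a question of Cao and Wang. For large $\mu$ there are finitely many maximizers, each Lyapunov stable, with no nondegeneracy assumption. If $\kappa\geq1$ or the domain is convex, we classify for large $\mu$ all steady patches that are superlevel sets of their stream function. In a convex domain the solution is unique when $\mu$ is large, and for every $\mu$ when $\kappa$ is large.
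\end{abstract}
\end{frontmatter}

\section{Introduction}

The vortex-wave system of Marchioro and Pulvirenti \cite{MP} couples a bounded vorticity $\omega$ with finitely many point vortices. For one vortex of strength $\kappa$ at $z(t)$ in the plane, it reads
\begin{equation}
\begin{cases}
\partial_t\omega+J\nabla\big(\Gamma*\omega+\kappa\Gamma(\cdot-z)\big)\cdot\nabla\omega=0,\\
\dot z=J\nabla\Gamma*\omega(z),
\end{cases}
\end{equation}
where $\Gamma(x)=-\frac1{2\pi}\ln|x|$ and $J(a,b)=(b,-a)$. Thus $\omega$ is carried by the full velocity, while the vortex does not feel its own field. For the Cauchy problem see \cite{LM,MP,Me}.

Steady solutions in a bounded domain were constructed by Cao and Wang \cite{CW}. For $\kappa=1$ and every admissible $\mu$, they found a patch of vorticity $\mu$ and unit circulation which is a superlevel set of the total stream function. They proved that most of its mass gathers at a minimum point of the Kirchhoff-Routh function $H$ along a subsequence $\mu\to+\infty$. Whether the support itself shrinks was left open \cite[Remark 5.7]{CW}. In \cite{CW2} they constructed solutions with several shrinking patches, but there the patches are kept apart from the point vortices by a constraint.

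More is known for the Euler equation, that is, for $\kappa=0$. Concentrated patches were constructed in \cite{T,CPY,LWZ}, and their local uniqueness near nondegenerate critical points was proved in \cite{CGPY}. Recently Cao, Wang and Wang \cite{CWW} showed that energy-maximizing patches have analytic boundary. They also showed that in a convex domain these patches are finite in number and stable.

In this paper we settle the question of \cite{CW} in a sharp form, and we pass from existence to classification. Under the hypotheses of \cite{CW} and for large $\mu$, \emph{every} solution of the form found there is a nearly circular patch around the vortex. Neither maximality nor concentration is assumed. These solutions are finite in number, and they correspond one-to-one to the critical points of $H$ when $H$ is a Morse function. In a convex domain there is exactly one as soon as the area of the patch is below an absolute constant times the square of the inradius. We also prove regularity and stability results.

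The main tool is a Pohozaev identity with holomorphic vector fields. Together with Saint-Venant's inequality, it keeps the vortex away from the boundary and forces the patch to be almost a disc. A related use of torsion inequalities appears in \cite{GPSY}, and the kernel behind the identity was used in \cite{GT}. We then solve for the boundary of the patch by the implicit function theorem, in the spirit of \cite{LWZ}, and are left with a superharmonic function of two variables. In convex domains its critical points are handled by an argument of four-vertex type, akin to that of Lin \cite{Lin}. The regularity proof adapts ideas of \cite{CKT,CWW}, and the stability proof adapts that of Burton \cite{B}.

The results are stated in Section 2. Section 3 contains the variational problem and the Pohozaev identity. Section 4 treats regularity and stability, Section 5 the case of large $\mu$, and Section 6 uniqueness.

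\section{Main Results}
\subsection{Notations}

Throughout, $D\subset\mathbb R^2=\mathbb C$ is a smooth, bounded, simply connected domain with outward normal $n$ and arclength element $dl$, and $\mathbb D$ is the unit disc. We write the Dirichlet Green's function and the Kirchhoff-Routh function as
\[
G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}-h(x,y),\qquad H(x)=\frac12h(x,x).
\]
We put $G*\omega=\int_DG(\cdot,y)\omega(y)dy$, and $P_x=-\partial_nG(x,\cdot)$ is the Poisson kernel. The conformal radius is $r=e^{-4\pi H}$, and $\rho=\max_Dr$. Recall that
\[
\operatorname{dist}(x,\partial D)\leq r(x)\leq4\operatorname{dist}(x,\partial D),\qquad \Delta H=\frac1{\pi r^2}.
\]
In particular $\rho$ is comparable to the inradius. If $D$ is convex, then $H$ is convex and has a single critical point $x^*$, where $\nabla^2H$ is positive definite \cite{CF}. The strain induced by the boundary is measured by
\[
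\gamma(z)=\tfrac12\big(\partial_{x_1}^2h-i\partial_{x_1}\partial_{x_2}h\big)(z,z).
\]
We always assume $\kappa>0$ and $\mu>1/|D|$. We define $s>0$ by $\mu\pi s^2=1$, and set
\[
\mathcal N^\mu=\{\mu I_A\,|\,A\subset D\text{ measurable},\ \mu|A|=1\}.
\]

\subsection{The vortex-wave system in bounded domains}

For $\omega\in L^\infty(D)$ and $z\in D$ put
\[
\Psi=G*\omega+\kappa G(z,\cdot),\qquad F(\omega,z)=\kappa\nabla G*\omega(z)-\kappa^2\nabla H(z).
\]
The system in $D$ is
\begin{equation}\label{vw}
\partial_t\omega+J\nabla\Psi\cdot\nabla\omega=0,\qquad \kappa\dot z=JF(\omega,z).
\end{equation}

\begin{definition}
We call $(\omega,z)\in\mathcal N^\mu\times D$ a \emph{level pair} if $\omega=\mu I_A$ with $A=\{\Psi>b\}$ for some $b>0$. A level pair with $F(\omega,z)=0$ is a \emph{steady patch}.
\end{definition}

For a level pair we write $u=\Psi-b$. Since $\omega J\nabla\Psi=\mu J\nabla u^+$ is divergence-free, a steady patch is a stationary weak solution of \eqref{vw}. The existence theorem of \cite{CW} says that there is a steady patch when $\kappa=1$. Define
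\[
E(\omega,z)=\frac12\int_D\omega\,G*\omega\,dx+\kappa G*\omega(z)-\kappa^2H(z),\qquad W(z)=\sup_{\omega\in\mathcal N^\mu}E(\omega,z),
\]
so that $F=\nabla_zE$. Let $\mathcal M$ be the set of maximizers of $E$ on $\mathcal N^\mu\times D$. The solutions constructed in \cite{CW} belong to $\mathcal M$ by \cite[Lemma 5.1]{CW}.

For the evolution we use Lagrangian solutions, as in \cite{MP}. This means that $\omega(0)\in L^\infty(D)$, that $z\in C^1([0,T);D)$ obeys \eqref{vw}, and that $\omega(t)\circ\Phi_t=\omega(0)$. Here the $\Phi_t$ are measure-preserving bijections of $D$, up to null sets. For a.e.\ $x$, the curve $\Phi_t(x)$ starts at $x$, is locally absolutely continuous in $D$, avoids $z(t)$, and has velocity $J\nabla\Psi$.

\begin{definition}
A set $\mathcal S\subset\mathcal N^\mu\times D$ is \emph{stable} if the following holds for all $1<p<\infty$ and $\varepsilon>0$. Every Lagrangian solution that starts sufficiently close to $\mathcal S$ in $L^p(D)\times\mathbb R^2$ stays within distance $\varepsilon$ of $\mathcal S$ as long as it exists. A steady patch is stable if the set consisting of it alone is stable.
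\end{definition}

Uniqueness for the Cauchy problem is not needed here.

\subsection{Main results}

Our first theorem covers all values of the parameters.

\begin{theorem}\label{A}
The set $\mathcal M$ is nonempty and stable. Each of its elements is a steady patch with $\nabla\Psi\neq0$ on $\{\Psi=b\}$, and $\partial A$ consists of finitely many disjoint real-analytic Jordan curves.
\end{theorem}

The second describes the maximizers when the patch is small compared with the inradius.

\begin{theorem}\label{B}
For each $\kappa_0>0$ there are $c,C>0$, depending only on $\kappa_0$, with the following property. If $\kappa\geq\kappa_0$ and $s\leq c\rho$, then $\mathcal M$ is finite and each $(\omega,z)\in\mathcal M$ is stable. Moreover,
\[
A=\{z+te^{i\theta}\,|\,0\leq t<s(1+\eta(\theta))\},
\]
where $\rho^2|\gamma(z)|\leq C$ and
\begin{equation}\label{shape}
\Big\|\eta+\frac{4\pi(1+\kappa)}{1+2\kappa}s^2\re\big(\gamma(z)e^{2i\theta}\big)\Big\|_{C^1}\leq C\frac{s^3}{\rho^3},\qquad
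|\nabla H(z)|\leq C\frac{s^4}{\rho^5}.
\end{equation}
Finally, $H(z)\leq\min_DH+C(s/\rho)^4$.
\end{theorem}

\begin{remark}
In particular
\[
B_{s-Cs^3/\rho^2}(z)\subset A\subset B_{s+Cs^3/\rho^2}(z),
\]
and $z$ approaches the set of minimum points of $H$ as $\mu\to+\infty$. This answers the question in \cite[Remark 5.7]{CW}. The exponent $3$ cannot be raised. Indeed, for small $\varepsilon>0$ the image of $\mathbb D$ under $\zeta+\varepsilon\zeta^3$ is convex, with $x^*=0$ and $\gamma(0)=-\varepsilon/2\pi\neq0$.
\end{remark}

Next we drop maximality. Note that the case $\kappa=1$ of \cite{CW} is included.

\begin{theorem}\label{C}
Suppose that $\kappa\geq1$ or that $D$ is convex. There are $\mu_0,C>0$, depending on $D$ and $\kappa$, such that the following holds for $\mu\geq\mu_0$.

(1) There are finitely many steady patches, and all of them have the form described in Theorem \ref{B} and satisfy \eqref{shape}.

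(2) If the critical points of $H$ are nondegenerate, they are in one-to-one correspondence with the steady patches. The patch corresponding to $\bar x$ has $|z-\bar x|\leq Cs^4$, and it is stable if $\bar x$ is a local minimum point.
\end{theorem}

\begin{theorem}\label{D}
Let $D$ be convex. In each of the following cases there is exactly one steady patch, and it is stable:

(1) $\kappa\geq1$ and $s\leq c_0\rho$, where $c_0>0$ is an absolute constant;

(2) $\kappa>0$ is arbitrary and $\mu\geq\mu_0(D,\kappa)$;

(3) $\mu>1/|D|$ is arbitrary and $\kappa\geq\kappa_1(D)$.
\end{theorem}

\begin{remark}
One would like uniqueness in convex domains for all $\mu$ and $\kappa$. We have not proved this. In the region $\kappa\geq1$, Theorem \ref{D} leaves a bounded set of parameters $(\mu,\kappa)$ undecided. For the Euler equation, \cite{CWW} likewise obtains only finiteness of the maximizers at intermediate $\mu$. In a disc, uniqueness does hold for all parameters; see Remark \ref{disc}.
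\end{remark}

\section{Variational Problem}

As suggested in \cite[Remark 5.2]{CW}, we maximize $E$ directly, following Turkington \cite{T}. Let $\mathcal K=\{0\leq\omega\leq\mu,\ \int_D\omega\,dx=1\}$ with the weak star topology. This set is compact, and $\omega\mapsto G*\omega$ is continuous from $\mathcal K$ to $C^1(\overline D)$. Hence $E$ and $F$ are continuous on $\mathcal K\times D$.

\begin{lemma}\label{exist}
(1) For $z\in D$, every maximizer $\omega$ of $E(\cdot,z)$ on $\mathcal K$ forms a level pair with $z$. In particular $W(z)=\max_{\mathcal K}E(\cdot,z)$.

(2) $W$ is continuous and tends to $-\infty$ at $\partial D$. The set $\mathcal M$ is nonempty and consists of steady patches.

(3) If $\omega_k\in\mathcal K$, $z_k\to z\in D$ and $E(\omega_k,z_k)\to W(z)$, then a subsequence of $\omega_k$ converges in every $L^p$, $p<\infty$, to a maximizer of $E(\cdot,z)$.
\end{lemma}

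\begin{proof}
For $\tilde\omega\in\mathcal K$ we have
\begin{equation}\label{quad}
E(\tilde\omega,z)-E(\omega,z)=\int_D\Psi(\tilde\omega-\omega)dx+\frac12\int_D|\nabla G*(\tilde\omega-\omega)|^2dx.
\end{equation}
So a maximizer $\omega$ also maximizes $\int\Psi\tilde\omega$ on $\mathcal K$. By the bathtub principle there is $b$ such that $\omega=\mu$ on $\{\Psi>b\}$ and $\omega=0$ on $\{\Psi<b\}$. On $\{\Psi=b\}$ we have $\omega=-\Delta\Psi=0$ a.e. Also $b>0$, because $\Psi>0$ and $\mu|D|>1$. This proves (1).

Part (2) follows since $G*\omega$ is uniformly bounded, $H\to+\infty$ at $\partial D$, and $F=\nabla_zE$. In (3), a weak star limit $\omega$ is a maximizer. Hence $\|\omega\|_2^2=\mu\geq\|\omega_k\|_2^2$, and the convergence is strong.
\end{proof}

To a level pair we attach the probability measure
\[
\nu=\lambda\omega\,dx+(1-\lambda)\delta_z,\qquad\lambda=\frac1{1+\kappa}.
\]
For $Y$ holomorphic in $D$ and smooth in $\overline D$, viewed as a vector field, set
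\[
Q_Y(x,y)=\int_{\partial D}P_xP_y\,Y\cdot n\,dl.
\]

\begin{lemma}\label{poho}
We have
\begin{equation}\label{Q}
Q_Y(x,y)=\frac1{2\pi}\re\frac{Y(x)-Y(y)}{x-y}+Y(x)\cdot\nabla_xh+Y(y)\cdot\nabla_yh.
\end{equation}
Every level pair satisfies
\begin{equation}\label{P}
\begin{split}
\int_{\partial D}(\partial_n\Psi)^2Y\cdot n\,dl&=(1+\kappa)^2\iint Q_Y\,d\nu d\nu\\
&=4\mu\int_Au\re Y'dx+\frac{\kappa^2}{2\pi}\re Y'(z)-2Y(z)\cdot F(\omega,z).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{Q} are harmonic in $x$. For $x\neq y$ the right side equals $-Y(x)\cdot\nabla_xG-Y(y)\cdot\nabla_yG$, so both have boundary values $P_y\,Y\cdot n$. This proves \eqref{Q}.

The first equality in \eqref{P} holds because $-\partial_n\Psi=(1+\kappa)\int P_xd\nu(x)$. Using the expression of $Q_Y$ through $G$, we find that the middle term of \eqref{P} equals
\[
-2\int_D\omega\,Y\cdot\nabla\Psi\,dx-2\kappa Y(z)\cdot\nabla G*\omega(z)+\kappa^2Q_Y(z,z).
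\]
Now $Q_Y(z,z)=\frac1{2\pi}\re Y'(z)+2Y(z)\cdot\nabla H(z)$. It remains to integrate by parts, using $\omega\nabla\Psi=\mu\nabla u^+$, $u^+\in W^{1,1}_0(D)$ and $\operatorname{div}Y=2\re Y'$.
\end{proof}

For constant $Y$ the lemma gives
\begin{equation}\label{force}
F(\omega,z)=-\frac12\int_{\partial D}(\partial_n\Psi)^2n\,dl=-(1+\kappa)^2\iint\nabla_xh\,d\nu d\nu.
\end{equation}

Let $A_0,A_1,\dots$ be the components of $A$, with $z\in A_0$, and put $m_j=\mu|A_j|$. They are simply connected, because $\Psi$ is superharmonic and $D$ is simply connected. Let $g(\zeta)=z+\sum_{k\geq1}a_k\zeta^k$ map $\mathbb D$ conformally onto $A_0$, so that
\begin{equation}\label{area}
\sum_kk|a_k|^2=|A_0|/\pi=m_0s^2.
\end{equation}

\begin{lemma}\label{tors}
Every level pair satisfies
\begin{equation}\label{SV}
\begin{split}
4\mu\int_Au\,dx+\frac{\kappa^2}{2\pi}&\leq\frac1{2\pi}\sum_{j\geq0}m_j^2+\kappa\mu\sum_k|a_k|^2+\frac{\kappa^2}{2\pi}\\
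&\leq\frac1{2\pi}\Big((m_0+\kappa)^2+\sum_{j\geq1}m_j^2\Big)\leq\frac{(1+\kappa)^2}{2\pi}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_j$ solve $-\Delta\tau_j=1$ in $A_j$ with zero boundary values. Then $u=\mu\tau_j$ in $A_j$ for $j\geq1$, and $u=\mu\tau_0+\kappa G_{A_0}(z,\cdot)$ in $A_0$. Saint-Venant's inequality \cite{PS} states that $\int_{A_j}\tau_j\leq|A_j|^2/8\pi$. Moreover,
\[
\int_{A_0}G_{A_0}(z,x)dx=\frac1{2\pi}\int_{\mathbb D}\ln\frac1{|\zeta|}\,|g'|^2=\frac14\sum_k|a_k|^2.
\]
This gives the first inequality. The others follow from \eqref{area} and $\sum m_j=1$.
\end{proof}

\begin{lemma}\label{pos}
There is $c_D>0$ such that every steady patch satisfies
\[
r(z)\geq c_D\Big(\frac\kappa{1+\kappa}\Big)^2\rho.
\]
Every critical point of $H$ satisfies $r\geq c_D\rho$. If $D$ is convex, one can take $c_D=1/4$.
\end{lemma}

\begin{proof}
If $f:\mathbb D\to D$ is conformal with $f(0)=z$, then by subharmonicity
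\[
\int_{\partial D}P_z^2dl=\frac1{4\pi^2}\int_0^{2\pi}\frac{d\theta}{|f'(e^{i\theta})|}\geq\frac1{2\pi r(z)}.
\]
Choose $Y$ with $Y\cdot n>0$ on $\partial D$, for instance $Y(f_0(\zeta))=\zeta f_0'(\zeta)$ for a fixed Riemann map $f_0$. Since $|\partial_n\Psi|\geq\kappa P_z$, formulas \eqref{P} and \eqref{SV} give
\[
\frac{\kappa^2}{r(z)}\min_{\partial D}Y\cdot n\leq(1+\kappa)^2\|Y'\|_\infty.
\]
At a critical point of $H$, use \eqref{Q} with $x=y$ instead. For convex $D$ take $Y=x-x^*$, so that $Y\cdot n\geq\operatorname{dist}(x^*,\partial D)\geq\rho/4$.
\end{proof}

\begin{remark}\label{disc}
If $D=\mathbb D$ and $Y=x$, the left side of \eqref{P} is at least $(1+\kappa)^2/2\pi$ by the Cauchy-Schwarz inequality. So for a steady patch equality holds there and throughout \eqref{SV}. Hence $A=B_s(z)$ and $P_z$ is constant, which means $z=0$.
\end{remark}

\section{Proof of Theorem \ref{A}}

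The logarithmic divergence and the bound $4\pi$ in the next proof are the mechanisms used in \cite{CKT,CWW}.

\begin{lemma}\label{reg}
If $\omega$ maximizes $E(\cdot,z)$, then $\nabla u\neq0$ on $\{u=0\}$.
\end{lemma}

\begin{proof}
Suppose that $u(x_0)=0$ and $\nabla u(x_0)=0$. We first claim that for every small $\delta>0$,
\begin{equation}\label{layer}
t^{-1}|\{|u|<t\}\cap B_\delta(x_0)|\to+\infty\quad\text{as }t\to0^+.
\end{equation}

Assume first that $u$ has a zero on every small circle $\partial B_\ell(x_0)$. As $\Delta u$ is bounded near $x_0$, we have $|\nabla u|\leq C\ell\ln(1/\ell)$ on this circle. So the circle meets $\{|u|<t\}$ in length at least $\min\{2\pi\ell,\,t/(C\ell\ln(1/\ell))\}$. Since $1/(\ell\ln(1/\ell))$ is not integrable at $0$, Fatou's lemma gives \eqref{layer}.

Otherwise there are arbitrarily small circles on which $u$ has no zero. On such a circle $u<0$, since $u$ is superharmonic and $u(x_0)=0$. The enclosed disc meets $A$, for otherwise $u$ would be harmonic in it and $u(x_0)<0$. Hence $B_\delta(x_0)$ contains infinitely many components $A_j$, $j\geq1$. In each of them, for a.e.\ $t\in(0,\max_{A_j}u)$, we have $\int_{\{u=t\}}|\nabla u|dl=\mu|\{u>t\}|$. The isoperimetric and Cauchy-Schwarz inequalities then give $\int_{\{u=t\}}|\nabla u|^{-1}dl\geq4\pi/\mu$. By the coarea formula, $|A_j\cap\{u<t\}|\geq4\pi t/\mu$ for small $t$. Summing over arbitrarily many $j$ proves \eqref{layer}.

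The largest disc in $A$ centered at $z$ touches $\{u=0\}$ at some $x_1$, and $\nabla u(x_1)\neq0$ by Hopf's lemma. Fix a small disc $V$ around $x_1$ with $x_0\notin\overline V$. There is $C_1$ such that, for small $t$, both $V\cap\{0<u<C_1t\}$ and $V\cap\{-C_1t<u<0\}$ have measure at least $t$.

Given $\varepsilon>0$, use a logarithmic cutoff to choose $\delta>0$ and $\chi\in H_0^1(D)$ with $\chi=1$ on $B_\delta(x_0)$, $\chi=0$ on $V$, and $\int|\nabla\chi|^2\leq\varepsilon$. By \eqref{layer}, for small $t$ there is a set $S\subset B_\delta(x_0)\cap\{|u|<t\}$ of measure $t$ that lies either in $A$ or in $D\setminus A$. Take $S'\subset V\cap\{|u|<C_1t\}$ of measure $t$ in the other of these two sets. For the appropriate sign, $\tilde\omega=\omega\pm\mu(I_S-I_{S'})$ belongs to $\mathcal N^\mu$. Since $\int|\nabla G*\sigma|^2\geq(\int\sigma\chi)^2/\varepsilon$ for bounded $\sigma$, formula \eqref{quad} yields
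\[
0\geq-\mu(1+C_1)t^2+\frac{\mu^2t^2}{2\varepsilon}.
\]
This is false for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{cons}
$E(\omega(t),z(t))$ is constant along Lagrangian solutions.
\end{lemma}

\begin{proof}
With $\omega_0=\omega(0)$, the energy equals
\[
\frac12\iint G(\Phi_t(x),\Phi_t(y))\omega_0(x)\omega_0(y)dxdy+\kappa\int G(\Phi_t(x),z)\omega_0(x)dx-\kappa^2H(z).
\]
Replace $G$ by $\beta_M(G)$, where $\beta_M$ is smooth, $0\leq\beta_M'\leq1$, $\beta_M(t)=t$ for $t\leq M$, and $\beta_M$ is eventually constant. Differentiate along trajectories and integrate in time.

Write $\psi=G*\omega$ and $G_z=G(z,\cdot)$. The only nonintegrable product, $\nabla G_z\cdot J\nabla G_z$, vanishes identically. The remaining integrands are dominated, since $|\nabla G|\leq C/|x-y|$ and $\nabla\psi$ is bounded. Letting $M\to+\infty$, we get
\[
\frac{dE}{dt}=\kappa\int_D\omega\big(\nabla\psi\cdot J\nabla G_z+\nabla G_z\cdot J\nabla\psi\big)dx+F\cdot\dot z=0.\qedhere
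\]
\end{proof}

\begin{lemma}\label{stab}
Let $U=D$, or let $U$ be a disc with $\overline U\subset D$ and $\max_{\partial U}W<\max_{\overline U}W$. Then the set $\mathcal M_U$ of maximizers of $E$ on $\mathcal N^\mu\times U$ is stable.
\end{lemma}

\begin{proof}
Otherwise there are solutions $(\omega_k,z_k)$ starting within $1/k$ of some $(\bar\omega_k,\bar z_k)\in\mathcal M_U$, and times $t_k$ at which they are at distance at least $\varepsilon$ from $\mathcal M_U$. Following \cite{B}, transport $\bar\omega_k$ by the flow of the $k$-th solution. This gives $\tilde\omega_k(t)\in\mathcal N^\mu$ with $\|\tilde\omega_k(t)-\omega_k(t)\|_p\leq1/k$.

The Green operator is bounded from $L^p$ to $L^\infty$. So Lemma \ref{cons} implies that $E(\tilde\omega_k(t),z_k(t))\to\max_UW$, uniformly in $t$. By continuity in time, $z_k(t)$ stays in a fixed compact subset of $U$ for large $k$. By Lemma \ref{exist}(3), a subsequence of $(\tilde\omega_k(t_k),z_k(t_k))$ converges to a point of $\mathcal M_U$. This is a contradiction.
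\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Existence and stability follow from Lemmas \ref{exist} and \ref{stab}. By Lemma \ref{reg}, $\partial A=\{u=0\}$ is a compact one-dimensional $C^1$ manifold. Near it, $\Delta u=-\mu I_{\{u>0\}}$. For this equation the zero set is real-analytic near each point where $\nabla u\neq0$, by \cite[Lemma 3]{CGK}; see also \cite[Section 2]{CWW}.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

By scaling we assume from now on that $\rho=1$, so $\min H=0$. Fix $\kappa_0>0$ and $\delta\in(0,1)$, let $\kappa\geq\kappa_0$, and put $\Omega=\{r>\delta\}$. Unless stated otherwise, the constants in this section depend only on $\kappa_0$ and $\delta$.

Koebe's growth theorem \cite{Po} says that $t/(1+t)^2\leq|x-y|/r(y)\leq t/(1-t)^2$ for $t=e^{-2\pi G(x,y)}$. Hence
\begin{equation}\label{koebe}
\ln\frac{r(y)}{4|x-y|}\leq2\pi G(x,y)\leq\ln^+\frac1{|x-y|}+\ln4.
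\end{equation}
For $z\in\Omega$ we have $B_{\delta/4}(z)\subset D$, and \eqref{koebe} gives $|h|\leq C$ on $B_{\delta/8}(z)^2$. As $h$ is harmonic in each variable, it extends holomorphically to a complex neighbourhood of $(z,z)$ of uniform size, with uniform bounds. Also, for $0\leq\sigma\leq\mu$ and $s\leq1$,
\begin{equation}\label{pot}
2\pi G*\sigma\leq\|\sigma\|_1\ln\frac4s+\frac12,
\end{equation}
because $\ln^+\frac1t\leq\ln\frac1s+\ln^+\frac st$ and $\mu\int\ln^+\frac s{|y|}dy=\frac12$.

We consider level pairs with $z\in\Omega$ of the following types:

(a) $\kappa\geq1$;

(b) $\omega$ maximizes $E(\cdot,z)$;

(c) $D$ is convex and $F(\omega,z)=0$.

\noindent Below, $o(1)$ refers to $s\to0$. It is uniform in $\kappa$ and in the pair, and for types (a) and (b) it is also uniform in $D$.

\begin{lemma}\label{loc}
For pairs of type (a), (b) or (c), $\sup_{x\in A}|x-z|=o(1)$.
\end{lemma}

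\begin{proof}
Fix $\varepsilon<\delta/4$, let $2s<\varepsilon$, and put $m=\int_{B_\varepsilon(z)}\omega\in(0,1]$. There is a point $y\notin A$ with $|y-z|\leq2s\sqrt m$. So \eqref{koebe} gives
\begin{equation}\label{b}
2\pi b\geq2\pi\kappa G(z,y)\geq\kappa\ln\frac\delta{8s\sqrt m}.
\end{equation}
Suppose that some $x\in A$ has $|x-z|\geq2\varepsilon$. By \eqref{koebe} and \eqref{pot},
\[
2\pi b\leq2\pi\Psi(x)\leq(1-m)\ln\frac1s+C_\varepsilon\kappa.
\]
Therefore
\begin{equation}\label{key}
(\kappa-1+m)\ln\frac1s+\frac\kappa2\ln\frac1m\leq C_\varepsilon\kappa.
\end{equation}
If $\kappa\geq1$, then $\kappa-1+m\geq\kappa m$. Thus $m\ln\frac1s+\frac12\ln\frac1m\leq C_\varepsilon$, which is impossible for small $s$. If $\kappa_0\leq\kappa<1$, it suffices to prove that $m=1-o(1)$, since this also contradicts \eqref{key}.

For type (b), compare $\omega$ with $\mu I_{B_s(z)}$. By \eqref{koebe} and \eqref{pot},
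\[
\frac{1+2\kappa}{4\pi}\ln\frac1s-C\leq E(\omega,z)+\kappa^2H(z)\leq\frac{1+2\kappa m}{4\pi}\ln\frac1s+C_\varepsilon,
\]
so $m=1-o(1)$.

For type (c), note that $\min\{\Psi,b\}/b\in H_0^1(D)$ equals $1$ on $A$. Its Dirichlet integral is $(1+\kappa)/b$, which is $o(1)$ by \eqref{b}. By Gr\"otzsch's theorem \cite{Ah}, a continuum of hyperbolic diameter at least $d$ has capacity at least $c(d)>0$ relative to $D$. Hence all the $A_j$ have hyperbolic diameter $o(1)$, uniformly in $j$.

Take $Y=x-x^*$, so that $Y\cdot n\geq1/4$ and $Q_Y>0$. By \eqref{Q} and the convexity of $H$, we have $Q_Y(x,x)\geq1/2\pi$. Harnack's inequality then gives $Q_Y(x,y)\geq(1-o(1))/2\pi$ whenever $x,y$ lie in the same component. Moreover $Q_Y(z,y)\geq\frac14\min P_z\geq c_1(D,\delta)>0$ for all $y\in D$. So the left side of \eqref{P} is at least
\[
\frac{1-o(1)}{2\pi}\Big((m_0+\kappa)^2+\sum_{j\geq1}m_j^2\Big)+2c_1\kappa(1-m_0).
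\]
Comparison with \eqref{SV} gives $m_0=1-o(1)$. Since $A_0\subset B_\varepsilon(z)$ for small $s$, we get $m=1-o(1)$.
\end{proof}

Let $X$ be the space of $2\pi$-periodic $C^1$ functions with mean zero, with the $C^1$ norm $\|\cdot\|$. For small $\xi\in X$ put
\[
R=\sqrt{1+2\xi},\qquad S_\xi=\{te^{i\theta}\,|\,0\leq t<R(\theta)\},
\]
so that $|S_\xi|=\pi$. For any set $S$ of area $\pi$ put $\hat\nu_S=\frac\lambda\pi I_Sdy+(1-\lambda)\delta_0$ and
\[
U_S(y)=-\int\big(\ln|y-y'|+2\pi h(z+sy,z+sy')\big)d\hat\nu_S(y').
\]
If $A=z+sS$, then $2\pi\lambda\Psi(z+sy)=U_S(y)-\ln s$. Let
\[
U_0(y)=-\int\ln|y-y'|d\hat\nu_{B_1}(y').
\]
This function is radial and $C^1$ away from $0$. It equals $-\ln|y|$ for $|y|\geq1$, and its radial derivative is at most $-1/2$ for $1/2\leq|y|\leq2$.

\begin{lemma}\label{graph}
For pairs of type (a), (b) or (c) and small $s$, we have $A=z+sS_\xi$ with $\|\xi\|=o(1)$.
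\end{lemma}

\begin{proof}
Let $\varepsilon=\sup_A|x-z|$, so that $s\leq\varepsilon=o(1)$, and write $A=z+sS$. Take $Y=x-z$. By \eqref{Q}, the left side of \eqref{P} equals $(1+\kappa)^2/2\pi+O((1+\kappa)\varepsilon)$. The first inequality in \eqref{SV} then gives $\sum|a_k/s|^2\geq1-C\varepsilon$. By \eqref{area},
\[
|a_1/s|=1-o(1),\qquad\sum_{k\geq2}|a_k/s|^2=o(1).
\]
Thus $(g-z)/a_1$ tends to the identity locally uniformly in $\mathbb D$, and Rouch\'e's theorem shows that $S\supset B_{1-o(1)}$.

As $|S|=\pi$, the bounded function $\sigma=I_S-I_{B_1}$ satisfies $\|\sigma\|_1=o(1)$. Hence
\[
\sup_y\int\frac{|\sigma(y')|}{|y-y'|}dy'\leq C\|\sigma\|_1^{1/2}=o(1).
\]
We also have
\[
\Big|\ln\frac{|y-y'|}{|y'|}\Big|\leq\ln(1+|y|)+\frac1{|y'|}+\frac1{|y-y'|}.
\]
Together with the bound on $\nabla h$, these show that $V=U_S-U_0$ satisfies
\[
|\nabla V(y)|=o(1),\qquad|V(y)-V(0)|\leq o(1)\ln(2+|y|)\qquad\text{for }|y|\leq2\varepsilon/s.
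\]
In this disc, which contains $S$, we have $S=\{U_0+V-V(0)>\beta\}$ for some $\beta$. The set $S$ contains $B_{1-o(1)}$ but not $\overline{B_1}$, so $\beta=o(1)$. The bound on $V$ now gives $S\subset B_{1+o(1)}$. Finally $\nabla U_S=\nabla U_0+o(1)$ for $1/2\leq|y|\leq2$. So $\partial S$ is a polar graph which is $C^1$-close to the unit circle.
\end{proof}

\begin{proposition}\label{red}
There are $s_0>0$ and a real-analytic map $\xi:\Omega\times(-s_0,s_0)\to X$, with $\|\xi\|+\|\nabla_z\xi\|\leq C|s|$, such that the following holds for $0<s<s_0$.

(1) The function $\omega_{z,s}=\mu I_{z+sS_{\xi(z,s)}}$ is the only maximizer of $E(\cdot,z)$. Every pair of type (a) equals $(\omega_{z,s},z)$. The same is true for type (c) if $s$ is small in terms of $D$.

(2) Let
\[
N(z,s)=\iint(\nabla_xh)(z+sy,z+sy')\,d\hat\nu_{S_\xi}(y)\,d\hat\nu_{S_\xi}(y').
\]
Then $N$ is real-analytic, $\|N(\cdot,s)-\nabla H\|_{C^1(\Omega)}\leq Cs$, and
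\[
\nabla W(z)=F(\omega_{z,s},z)=-(1+\kappa)^2N(z,s).
\]
\end{proposition}

\begin{proof}
Put $y(\theta)=R(\theta)(\cos\theta,\sin\theta)$, and let $\mathcal G(\xi,z,s)$ be the function $U_{S_\xi}(y(\theta))$ minus its mean. We claim that $\mathcal G$ extends to a bounded holomorphic map, with values in the complexification of $X$, on a complex ball of uniform radius around each $(0,z,0)$.

This is clear for the term $-(1-\lambda)\ln R$. It is also clear for the terms containing $h$, once we write
\[
\int_{S_\xi}\phi\,dy=\int_0^{2\pi}\!\!\int_0^1\phi(ty(\theta))R(\theta)^2t\,dt\,d\theta.
\]
For the remaining term, the divergence theorem gives
\[
\frac d{d\theta}\int_{S_\xi}\ln|y(\theta)-y'|dy'=-\frac12\int_0^{2\pi}\ln|y(\theta)-y(\theta')|^2\;\dot y(\theta)\cdot J\dot y(\theta')\,d\theta'.
\]
Here
\[
|y(\theta)-y(\theta')|^2=4\sin^2\frac{\theta-\theta'}2\bigg[R(\theta)R(\theta')+\Big(\frac{R(\theta)-R(\theta')}{2\sin\frac{\theta-\theta'}2}\Big)^2\bigg].
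\]
For complex $\xi$ of small $C^1$ norm, the bracket is within $1/2$ of $1$. Expanding its logarithm shows that the derivative above is a bounded holomorphic map into $C^0$. Its mean vanishes for real $\xi$, hence for all $\xi$. Taking the primitive with mean zero proves the claim.

We have $\mathcal G(0,z,0)=0$ and $D_\xi\mathcal G(0,z,0)=-(I-\lambda\Lambda)$, where
\[
\Lambda\xi(\theta)=-\frac1\pi\int_0^{2\pi}\ln|e^{i\theta}-e^{i\theta'}|\,\xi(\theta')d\theta',\qquad\Lambda e^{ik\theta}=\frac{e^{ik\theta}}{|k|}\quad(k\neq0).
\]
The operator $\Lambda$ is compact on $X$, and $0\leq\lambda\leq1/(1+\kappa_0)<1$. So $I-\lambda\Lambda$ has a uniformly bounded inverse. By Cauchy's estimates and the implicit function theorem, $\mathcal G=0$ has a unique solution $\xi(z,s)$ in a ball of $X$ of uniform radius, for $|s|<s_0$. It is holomorphic and bounded on complex balls of uniform radius, and it vanishes at $s=0$. This gives the bounds on $\xi$ and on $N-\nabla H$.

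For a level pair, $U_S$ is constant on $\partial S$. So (1) follows from Lemmas \ref{exist} and \ref{graph}, after decreasing $s_0$. The difference $W(z')-W(z)$ lies between the increments of $E(\omega_{z,s},\cdot)$ and of $E(\omega_{z',s},\cdot)$ from $z$ to $z'$. Since $F$ is continuous, $\nabla W=F$. Now \eqref{force} gives (2).
\end{proof}

\begin{lemma}\label{expand}
Let $s$ be small and $N(z,s)=0$. Then $(\omega_{z,s},z)$ satisfies \eqref{shape}, and $\iint h\,d\nu d\nu=2H(z)+O(s^4)$.
\end{lemma}

\begin{proof}
Let $k$ be harmonic and bounded by $C$ in $B_{\delta/16}(z)$. The mean value property on $B_s(z)$ and Taylor's formula give
\[
\int k\,d\nu-k(z)=\frac{\lambda s}\pi\nabla k(z)\cdot\int_{S_\xi}y\,dy+O(s^2\|\xi\|)=O(\vartheta),
\]
where
\[
\vartheta=s\Big|\int_0^{2\pi}\xi e^{i\theta}d\theta\Big|+s\|\xi\|^2+s^2\|\xi\|\leq Cs\|\xi\|.
\]
Applying this in each variable to $\nabla_xh$ and to $h$, we obtain
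\begin{equation}\label{mom}
|\nabla H(z)|\leq C\vartheta,\qquad\iint h\,d\nu d\nu=2H(z)+O(\vartheta).
\end{equation}
By the mean value property again,
\[
\mathcal G(0,z,s)=-2\pi\re\big(\alpha se^{i\theta}+\gamma(z)s^2e^{2i\theta}\big)+O(s^3),\qquad|\alpha|=|\nabla H(z)|.
\]
Since $\|\xi\|\leq Cs$, the equation $\mathcal G=0$ and \eqref{mom} yield
\[
(I-\lambda\Lambda)\xi=-2\pi s^2\re\big(\gamma(z)e^{2i\theta}\big)+O(s^3+s\|\xi\|)\quad\text{in }X.
\]
Thus $\|\xi\|\leq Cs^2$, and then
\[
\xi=-\frac{2\pi}{1-\lambda/2}s^2\re\big(\gamma(z)e^{2i\theta}\big)+O(s^3).
\]
In particular $\vartheta=O(s^4)$. The lemma follows from \eqref{mom} and $\eta=R-1=\xi+O(s^4)$.
\end{proof}

\begin{lemma}\label{fin}
Let $s$ be small. Let $Z$ be either the zero set of $N(\cdot,s)$ in $\Omega$ or the set of maximum points of $W$ in $D$. If $Z$ is a compact subset of $\Omega$, then it is finite.
\end{lemma}

\begin{proof}
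Since $\Delta H\geq1/\pi$, we have $\operatorname{div}N>0$ in $\Omega$. So near any zero of $N$, one component of $N$ has nonzero gradient, and its zero set is a regular analytic arc. On this arc the other component either has isolated zeros or vanishes identically. In the latter case $W$ is constant on the arc. Hence the non-isolated points of $Z$ form a compact one-dimensional manifold without boundary.

If $Z$ were infinite, $N$ would therefore vanish on a smooth Jordan curve in $\Omega$. The interior of this curve lies in $\Omega$, because $D$ is simply connected and $H$ is subharmonic. The divergence theorem then contradicts $\operatorname{div}N>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(\omega,z)\in\mathcal M$ and $s\leq1/8$. Compare it with the disc of radius $s$ and the vortex both centered at a minimum point of $H$. By \eqref{koebe} and \eqref{pot}, we get $\kappa^2H(z)\leq C(1+\kappa)$ with $C$ absolute. So $r(z)\geq2\delta$ for some $\delta=\delta(\kappa_0)$, and we use this $\delta$.

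For small $s$, Proposition \ref{red} gives $\omega=\omega_{z,s}$ and $N(z,s)=0$. Thus \eqref{shape} follows from Lemma \ref{expand}. By Lemma \ref{fin}, $\mathcal M$ is finite. Lemma \ref{stab}, applied to a small disc around $z$, shows that $(\omega,z)$ is stable. Finally,
\[
\begin{split}
E(\omega,z)={}&-\frac1{4\pi}\iint\ln|x-y|\,\omega(x)\omega(y)dxdy-\frac\kappa{2\pi}\int\ln|x-z|\,\omega(x)dx\\
&-\frac{(1+\kappa)^2}2\iint h\,d\nu d\nu.
\end{split}
\]
By Riesz's rearrangement inequality, the first two terms are largest for a disc centered at the vortex. The same comparison as before now gives $\iint h\,d\nu d\nu\leq2\min H$. By Lemma \ref{expand}, $H(z)\leq\min H+Cs^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\kappa_0=\kappa$. By Lemma \ref{pos} we can choose $\delta$ so that all steady patches, and all critical points of $H$, satisfy $r\geq2\delta$. Every steady patch is of type (a) or (c). So for small $s$ the steady patches are exactly the pairs $(\omega_{z,s},z)$ with $N(z,s)=0$, and these $z$ form a compact subset of $\Omega$. Lemmas \ref{expand} and \ref{fin} give (1).

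If the critical points of $H$ are nondegenerate, there are finitely many of them. Since $N(\cdot,s)\to\nabla H$ in $C^1(\Omega)$, there is exactly one zero of $N$ near each critical point $\bar x$, and there are no others. Moreover $|z-\bar x|\leq C|\nabla H(z)|\leq Cs^4$. If $\bar x$ is a local minimum point, then $\nabla^2W(z)$ is negative definite, and Lemma \ref{stab} gives stability.
\end{proof}

\section{Proof of Theorem \ref{D}}

In this section $D$ is convex and $\rho=1$. The smallest eigenvalue of $\nabla^2H(x^*)$ has no lower bound independent of $D$, as long thin domains show. So a perturbation argument cannot give an absolute threshold, and we use the geometry of $\partial D$ instead. Take $\kappa_0=1$ and $\delta=1/32$ in Section 5. By Lemma \ref{pos}, all steady patches with $\kappa\geq1$ satisfy $r(z)\geq2\delta$.

\begin{lemma}\label{nondeg}
There is an absolute constant $c_0\in(0,s_0)$ such that, for $\kappa\geq1$ and $0<s\leq c_0$, the matrix $\nabla_zN$ is invertible at every zero of $N(\cdot,s)$ in $\Omega$.
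\end{lemma}

\begin{proof}
Put $p_z=\int P_{z+sy}\,d\hat\nu_{S_{\xi(z,s)}}(y)>0$. By \eqref{force}, $2N=\int_{\partial D}p_z^2\,n\,dl$. Suppose that $N=0$ and $\partial_vN=0$ at $z_0$ for some unit vector $v$. Let $p=p_{z_0}$ and $q=(\partial_vp_z/p_z)|_{z=z_0}$. Then
\begin{equation}\label{orth}
\int_{\partial D}(q-t)p^2\,n\,dl=0\qquad\text{for all }t\in\mathbb R.
\end{equation}

Parametrize $\partial D$ by $f(e^{i\theta})$, where $f:\mathbb D\to D$ is conformal and $f(0)=z_0$. Then
\[
2\pi|f'(e^{i\theta})|\,P_x(f(e^{i\theta}))=\frac{1-|f^{-1}(x)|^2}{|e^{i\theta}-f^{-1}(x)|^2}.
\]
On $B_{\delta/8}(z_0)$ we have $|f^{-1}|\leq1/2$ by the Schwarz lemma, and the derivatives of $f^{-1}$ have absolute bounds. Using $\|\xi\|+\|\nabla_z\xi\|\leq Cs$, we find that in $C^2$ with respect to $\theta$,
\[
2\pi|f'|\,p=1+O(s),\qquad2\pi|f'|\,\partial_vp_z|_{z=z_0}=\frac2{r(z_0)}\cos(\theta-\theta_0)+O(s),
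\]
for some $\theta_0$ and with absolute constants. The factor $|f'|$ cancels in $q$. Hence, for $s\leq c_0$, the function $q$ has exactly two critical points on $\partial D$.

It follows that for $\min q<t<\max q$ the set $\{q>t\}$ is an arc whose endpoints depend continuously on $t$. Its total curvature passes from $2\pi$ to $0$, so it equals $\pi$ for some $t$. By convexity there is then a unit vector $e$ with $n\cdot e\geq0$ on this arc and $n\cdot e\leq0$ off it. Thus $(q-t)\,n\cdot e$ is nonnegative and not identically zero. This contradicts \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
A unique steady patch is the only element of $\mathcal M$, so it is stable by Theorem \ref{A}. It remains to prove uniqueness.

\emph{Case (1).} By Proposition \ref{red}, the steady patches correspond to the zeros of $N(\cdot,s)$ in $\Omega$. For $0\leq s\leq c_0$ these zeros lie in the compact set $\{r\geq2\delta\}$. They are nondegenerate, by Lemma \ref{nondeg} for $s>0$ and by \cite{CF} for $s=0$. So their number does not depend on $s$, and at $s=0$ it is one.

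\emph{Case (2).} This follows from Theorem \ref{C}(2).

\emph{Case (3).} By Case (1) we may assume $\mu\leq1/(\pi c_0^2)$. Constants may now depend on $D$, but not on $\mu$ or $\kappa$. Let $(\omega_i,z_i)$, $i=0,1$, be steady patches with $\omega_i=\mu I_{A^i}$. Put $v_i=\Psi_i/\kappa$ and $\beta_i=b_i/\kappa$.

Since $\|G*\omega_i\|_{C^1(\overline D)}\leq C$, we have $|\nabla H(z_i)|\leq C/\kappa$. So as $\kappa\to+\infty$, uniformly in $\mu$, we have $z_i\to x^*$ and $v_i\to G(x^*,\cdot)$ in $C^1_{loc}(\overline D\setminus\{x^*\})$. As $|A^i|\geq\pi c_0^2$, the $\beta_i$ are bounded. Hence, for large $\kappa$, a fixed disc $B_{2a}(x^*)$ lies in $A^0\cap A^1$.

Set $d=|z_1-z_0|$, $\sigma=\omega_1-\omega_0$ and $\varepsilon=\sup_{D\setminus B_a(x^*)}|v_1-v_0|$. Then
\begin{equation}\label{con}
\varepsilon\leq Cd+\kappa^{-1}\|G*\sigma\|_\infty.
\end{equation}
The two patches have the same area, which forces $|\beta_1-\beta_0|\leq\varepsilon$. So $\sigma$ vanishes outside $\{|v_0-\beta_0|\leq2\varepsilon\}\setminus B_{2a}(x^*)$.

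Use the coordinates $x=f(te^{i\theta})$, where $f:\mathbb D\to D$ is conformal and $f(0)=x^*$. Fix $t_0>0$ with $f(B_{t_0})\subset B_{2a}(x^*)$. For $t\geq t_0$ and large $\kappa$ we have $\partial_tv_0\leq-c$. So each ray meets $\{\sigma\neq0\}$ in a set of length at most $C\varepsilon$. Also, for $t\geq t_0$,
\[
G\big(f(t'e^{i\theta'}),f(te^{i\theta})\big)\leq C+C\big|\ln|e^{i\theta}-e^{i\theta'}|\big|,
\]
and the right side is integrable in $\theta$. Therefore
\[
\|\sigma\|_1+\|G*\sigma\|_\infty+\sup_{B_a(x^*)}|\nabla G*\sigma|\leq C\varepsilon.
\]
Since $\omega_0$ is constant on $B_{2a}(x^*)$, we have $|\nabla^2G*\omega_0|\leq C$ on $B_a(x^*)$. Subtract the equations $\kappa\nabla H(z_i)=\nabla G*\omega_i(z_i)$ and use that $\nabla^2H(x^*)$ is positive definite. This gives $c\kappa d\leq C(\varepsilon+d)$.

For large $\kappa$ we conclude that $d\leq C\varepsilon/\kappa$, and then \eqref{con} gives $\varepsilon\leq C\varepsilon/\kappa$. Hence $\varepsilon=d=0$ and $\sigma=0$.
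\end{proof}

\begin{thebibliography}{99}
\bibitem{LM} C. Lacave, E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, SIAM J. Math. Anal. 41 (2009), 1138--1163.
\end{thebibliography}

\end{document}
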